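\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\grad}{grad}
\allowdisplaybreaks

\begin{document}

\title{Classification of singular Lagrangian systems\\ with smooth Hamiltonian flow and spontaneously\\ broken time translation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao, Yu and Xu described three time crystal models by single valued Hamiltonians and Dirac brackets with poles. We determine when such poles cancel from the equations of motion, for Lagrangians that are even polynomials of any degree in any number of velocities. Under two algebraic conditions, valid for those three models and for generic symmetry breaking polynomials, the poles cancel if and only if the Hamiltonian is a polynomial, with parallel totally symmetric coefficients, in one matrix $M=\dot q\otimes\dot q+a(q)$, where $a$ is a special conformal Killing tensor. The motion is then Newtonian and conserves the spectrum of $M$. Near a generic moving ground state, the only alternative is that an open set of solutions ends in finite time. We also show that the double sombrero model has no solution of minimal energy, contrary to earlier statements, and we find the couplings that repair it.
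\end{abstract}

\section{Introduction}

A mechanical system at the minimum of its energy is ordinarily at rest. Shapere and Wilczek \cite{SW} observed that this can fail when the Lagrangian contains higher powers of the velocities, so that time translation is spontaneously broken. The moving ground states lie where the Legendre map degenerates and the Hamiltonian branches \cite{HTZ}. Zhao, Yu and Xu \cite{ZYX} removed the branching by using velocities as phase space coordinates. The price is that the Dirac brackets have poles at the ground states. They treated the $\dot\phi^4$, $fgh$ and double sombrero models one at a time, and argued that the poles are harmless in each. They later noted that every Newtonian system with one degree of freedom has such a description, with the square of the usual energy as Hamiltonian \cite{ZXY}.

In general the poles are not harmless. Orbits may reach the degeneracy surface with infinite acceleration \cite{SW,PV,STZ,FPZ}, and one then has to add a regulator or a rule for velocity jumps \cite{SW2,TH}. At a fold of the symplectic form there is a known test: the flow is smooth exactly when $dH$ annihilates the kernel of the form \cite[Lemma 8]{CM}. This test does not tell us which Lagrangians pass it, since the form and the Hamiltonian both depend on the unknown Lagrangian. For quartic models with one degree of freedom the answer is the tuning condition of \cite{SW}. We know of no classification for several degrees of freedom. The time crystals of \cite{ADN} rely on a different mechanism, namely minimization at fixed charges.

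In this paper we give such a classification for any number of degrees of freedom and any degree in the velocities, under two algebraic conditions stated below. Theorem~1 gives an explicit necessary and sufficient criterion for the poles to cancel, and then the general solution of that criterion. Theorem~2 shows that, generically, the same structure is forced merely by asking that solutions near one moving ground state do not break down. Among the applications, we confirm the conclusions of \cite{ZYX} for the first two models and correct them for the third. We also give models with two coupled degrees of freedom whose flows are smooth and complete and whose ground states are isolated periodic orbits.

Several ingredients come from other subjects. Equation (\ref{sin}) below is Sinyukov's equation for geodesically equivalent metrics \cite{Sin}. Its solutions, the special conformal Killing tensors, are known to generate the integrable Benenti systems \cite{CST,BKM}. In Finsler geometry one uses the rationality of the acceleration for homogeneous polynomial Lagrangians \cite{TN}, and one obtains parallel Riemannian metrics by averaging \cite{Sz,MT}. Our proof adapts both ideas. What is new here is that cancellation of the poles forces this geometry and determines the Lagrangian in terms of it.

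\section{General considerations}

Let $Q$ be a connected configuration manifold of dimension $n$, write $v=\dot q$, and consider
\begin{equation}
L=\sum_{k=0}^{m}L_{2k}(q,v),\qquad m\ge2,\qquad T\equiv L_{2m}>0\ \text{ for }v\ne0. \label{L}
\end{equation}
Here $L_{2k}$ is a homogeneous polynomial of degree $2k$ in $v$ with smooth coefficients. For $n=1$ this includes the class introduced in \cite{ZYX}. Throughout, $\partial_i$ means $\partial/\partial v^i$, and
\[
p_i=\partial_iL,\qquad W_{ij}=\partial_i\partial_jL,\qquad \Delta=\det W,\qquad H=v^ip_i-L .
\]
The homogeneous parts of $H$ are $H_{2k}=(2k-1)L_{2k}$, so $H$ determines $L$. Also $\partial_iH=W_{ij}v^j$.

The Hessian of $T$ is positive definite on some open cone. Indeed, if $c>0$ is the minimum of $T$ on a Euclidean unit sphere, attained at $u$, then $T-c|v|^{2m}$ has a minimum at $u$. It follows that $\Delta(q,\cdot)$ has degree exactly $n(2m-2)$.

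In the coordinates $(q,v)$ of the reduced phase space, the two-form is $dq^i\wedge dp_i(q,v)$ and the bracket $\{q^i,v^j\}=(W^{-1})^{ij}$ is singular on $\Sigma=\{\Delta=0\}$. Off $\Sigma$, Hamilton's equations are the Euler--Lagrange equations $\dot q=v$, $W\dot v=F$, that is,
\begin{equation}
\dot v=A\equiv\frac{N}{\Delta},\qquad N=\adj(W)F,\qquad F_i=\frac{\partial L}{\partial q^i}-v^j\frac{\partial p_i}{\partial q^j}. \label{eom}
\end{equation}
We call $L$ \emph{tame} if every point of phase space has a neighbourhood in which $A$ is bounded off $\Sigma$. This is the least one can mean by saying that the poles cancel.

We shall use two conditions.
\begin{itemize}
\item[(A)] For $q$ in a dense subset of $Q$, every irreducible factor of $\Delta(q,\cdot)$ in $\mathbb R[v]$ has a real zero set of dimension $n-1$.
\item[(B)] At some $q$, the polynomials $\partial_i\partial_jT$, $i\le j$, are linearly independent.
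\end{itemize}
Neither involves derivatives with respect to $q$. The appendix shows that (A) holds for \emph{every} quartic Lagrangian (\ref{L}) with $L_2$ negative definite, and that (B) holds whenever $T$ is a power of a Riemannian norm. For $n\ge2$ and any $m$, it also shows that both hold for generic polynomials whose energy is not minimized at $v=0$.

We need one algebraic fact. A polynomial that vanishes on an $(n-1)$-dimensional part of the real zero set of an irreducible polynomial $d$ is divisible by $d$. This is because the common zeros of two coprime polynomials have dimension at most $n-2$.

\medskip\noindent{\it Step 1. The acceleration is quadratic in the velocities.}
Assume that $L$ is tame and that (A) holds. Fix $q$ in the dense set and write $A^i(q,\cdot)$ as a fraction in lowest terms. Suppose the denominator has an irreducible factor $d$. Local boundedness forces the numerator to vanish on the real zeros of $d$. Since $d$ divides $\Delta$, condition (A) then makes the numerator divisible by $d$, a contradiction. So $A(q,\cdot)$ is a polynomial.

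This polynomial is even, because $W$ and $F$ are even. Its degree is at most
\[
(n-1)(2m-2)+2m-n(2m-2)=2 .
\]
Any point of $Q$ has a neighbourhood whose product with some ball of velocities misses $\Sigma$. On that product $A$ is smooth, and by density it is an even quadratic polynomial in $v$ for every $q$. Hence
\begin{equation}
A^i=-\Gamma^i_{jk}(q)v^jv^k-\xi^i(q) \label{A}
\end{equation}
with smooth coefficients and $\Gamma^i_{jk}=\Gamma^i_{kj}$. The identity $WA=F$ is polynomial in $v$, so it holds for all $v$. By the transformation law of an acceleration, $\Gamma$ defines a torsion free connection $\nabla$ and $\xi$ is a vector field.

\medskip\noindent{\it Step 2. A linear equation for $H$.}
Let $\nabla$ act on polynomials in $v$ through their coefficient tensors. We claim that for any even polynomial Lagrangian, any torsion free $\nabla$ and any $\xi$, the expression (\ref{A}) satisfies $WA=F$ if and only if
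\begin{equation}
\nabla_iH=W_{ij}\,\xi^j. \label{key}
\end{equation}
Both statements are covariant, so we use coordinates in which $\Gamma$ vanishes at the point considered. Put $\alpha_i=\nabla_iL_{2k}$ and $\beta=\xi^j\partial_jL_{2k+2}$, with $L_{2m+2}=0$. The part of $WA=F$ of degree $2k$ is
\begin{equation}
\alpha_i-v^j\partial_i\alpha_j=-\partial_i\beta, \label{p1}
\end{equation}
and the corresponding part of (\ref{key}) is
\begin{equation}
(2k-1)\alpha_i=\partial_i\beta. \label{p2}
\end{equation}
Equation (\ref{p1}) can be written as $2\alpha_i=\partial_i(v^j\alpha_j-\beta)$. Thus each of the two equations implies $\partial_i\alpha_j=\partial_j\alpha_i$. Euler's identity then gives $v^j\partial_i\alpha_j=2k\alpha_i$, which turns each equation into the other.

\medskip\noindent{\it Step 3. The metric and the potential.}
For a polynomial $P$ in $v$ put $\langle P\rangle=\int Pe^{-T}d^nv\big/\int e^{-T}d^nv$, and define
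\begin{equation}
G_{ij}=\langle\partial_i\partial_jT\rangle,\qquad U=\langle H_{2m-2}\rangle. \label{GU}
\end{equation}
Integration by parts gives $G_{ij}=\langle\partial_iT\,\partial_jT\rangle$. For $u\neq0$ the polynomial $u^i\partial_iT$ is nonzero at $v=u$, so $G$ is a Riemannian metric.

The two highest parts of (\ref{key}) are
\begin{equation}
\nabla_kT=0,\qquad \nabla_kH_{2m-2}=\xi^j\partial_k\partial_jT. \label{top}
\end{equation}
By the first, parallel transport preserves the probability measure defining $\langle\cdot\rangle$, so averaging commutes with $\nabla$. In particular $\nabla G=0$, and $\nabla$ is the Levi-Civita connection of $G$. The average of the second equation is $\nabla_kU=G_{kj}\xi^j$, so $\xi=\grad U$.

\medskip\noindent{\it Step 4. The tensor $a$.}
Assume (\ref{key}) and (B). The bundle map $\tau(S)=S^{ij}\partial_i\partial_jT$ sends symmetric tensors to homogeneous polynomials of degree $2m-2$. It is parallel because $T$ is. It is injective at one point by (B), hence everywhere. With adjoints defined by $G$, the map $\sigma=(\tau^*\tau)^{-1}\tau^*$ is a parallel left inverse of $\tau$. Put $a=2\sigma(H_{2m-2})$. Applying $2\sigma$ to the second equation of (\ref{top}) gives
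\begin{equation}
\nabla_ka^{ij}=\delta^i_k\,\xi^j+\delta^j_k\,\xi^i. \label{sin}
\end{equation}
The trace of this equation is $\xi=\frac12\grad\tr a$.

\medskip\noindent{\it Step 5. The general solution.}
Let $a$ be any symmetric solution of (\ref{sin}), and set
\[
M^{ij}=v^iv^j+a^{ij}.
\]
For a parallel, totally symmetric covariant tensor $C$ of rank $2k$, let $C(M^k)$ be its full contraction with $k$ copies of $M$. We first compute the Hessian of the even Lagrangian whose energy is $C(M^k)$. Put
\[
Y_{ij}=2k\,C_{ij}(M^{k-1}),
\]
with $Y=0$ for $k=0$. The derivative $\partial_lY_{ij}=4k(k-1)C_{ijlr}(M^{k-2})v^r$ is totally symmetric, so $Y$ is the Hessian of an even polynomial. The energy of that polynomial has velocity gradient $Y_{ij}v^j=\partial_iC(M^k)$, and so differs from $C(M^k)$ by a function of $q$. The two Lagrangians then also differ by a function of $q$, and $Y$ is the required Hessian.

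Equation (\ref{sin}) now gives
\[
\nabla_lC(M^k)=k\,C_{ij}(M^{k-1})\nabla_la^{ij}=Y_{lj}\xi^j .
\]
Thus $C(M^k)$ solves (\ref{key}), which is linear in $H$ for fixed $\nabla$ and $\xi$.

Conversely, let $H$ be an even solution of degree at most $2k$. The part of (\ref{key}) of degree $2k$ says that $H_{2k}=C(v,\dots,v)$ with $C$ parallel and totally symmetric. Then $H-C(M^k)$ is a solution of lower degree, and we may repeat the subtraction until nothing is left.

Together, the five steps prove the following.

\begin{theorem}
Let $L$ be of the form (\ref{L}) and satisfy (A). Then (i) and (ii) below are equivalent. If (B) also holds, both are equivalent to (iii).
\begin{itemize}
\item[(i)] $L$ is tame.
\item[(ii)] $\nabla_iH=W_{ij}G^{jk}\nabla_kU$, where $G$ and $U$ are given by (\ref{GU}) and $\nabla$ is the Levi-Civita connection of $G$.
\item[(iii)] For some Riemannian metric on $Q$ there are a symmetric solution $a$ of (\ref{sin}) and parallel, totally symmetric tensors $C_k$ of rank $2k$ such that
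\begin{equation}
H=\sum_{k=0}^mC_k(M^k),\qquad M=v\otimes v+a. \label{nf}
\end{equation}
\end{itemize}
Even without (A) and (B), each of (ii) and (iii) implies that Hamilton's equations extend smoothly to the whole phase space. They become Newton's equations $\nabla_{\dot q}\dot q=-\xi$, with potential $U$ in case (ii) and $\frac12\tr a$ in case (iii).
\end{theorem}

We draw three consequences. First, apply $v^i\partial_j\partial_l$ to (\ref{p2}). By Euler's identity the factors $2k-1$ cancel, and summing over $k$ gives $v^i\nabla_iW_{jl}=\xi^i\partial_iW_{jl}$. So $W$ is parallel along the motion, and an orbit of the extended flow either lies in $\Sigma$ or never meets it.

Second, in case (iii) the covariant time derivative of $M$ is
\[
(-\xi\otimes v-v\otimes\xi)+(v\otimes\xi+\xi\otimes v)=0 .
\]
Lowering one index, we find that
\[
\det(M-z)=\det(a-z)+v\cdot\adj(a-z)\,v
\]
is conserved for every $z$. These are the quadratic integrals of a Benenti system \cite{CST,BKM}. Where $a$ has $n$ distinct eigenvalues, $n$ of them are independent, as one sees by taking $z$ equal to each eigenvalue and differentiating in $v$. That a second Lagrangian for the same equations produces conserved quantities is a classical observation \cite{HH}.

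Third, tameness is very restrictive for $n\ge2$. Suppose $\nabla$ is flat. Differentiate (\ref{sin}) with $\nabla_l$, use the symmetry in $k,l$, and contract $i$ with $k$. This gives $\nabla_l\xi^j=\nu\delta^j_l$ with $\nu=\nabla_i\xi^i/n$. One more derivative gives $(n-1)\nabla\nu=0$. In local Cartesian coordinates, therefore,
\begin{equation}
\xi=\nu q+b,\qquad a=\nu\,q\otimes q+b\otimes q+q\otimes b+c, \label{flat}
\end{equation}
with $\nu,b,c$ constant. Flatness is automatic if $T$ has only finitely many linear symmetries, since the holonomy preserves $T$. For such $T$, case (iii) allows only isotropic linear forces and uniform forces. On the other hand, every even polynomial with positive leading form occurs as $L(0,\cdot)$ in a tame model with nonzero force: take $a=q\otimes q$ on $\mathbb R^n$ and constant $C_k$.

\medskip\noindent{\it What happens when the poles do not cancel.}
Let $x_0=(q_0,v_0)$ be a minimum of $H$ with $v_0\ne0$. Then $Wv_0=0$, so $x_0\in\Sigma$. We call $x_0$ \emph{generic} if $W$ has rank $n-1$ there, $v_0^iv_0^j\partial_i\partial_jH>0$, and $\Delta(q_0,\cdot)$ is irreducible.

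Irreducibility persists for $q$ near $q_0$. Otherwise a subsequence of normalized factors would converge to a factorization at $q_0$, because the degree of $\Delta$ is constant.

At a generic minimum $\adj W=c\,v_0\otimes v_0$ with $c\ne0$, and so
\[
v_0^l\partial_l\Delta=c\,v_0^iv_0^jv_0^l\,\partial_i\partial_j\partial_lL=c\,v_0^iv_0^j\partial_i\partial_jH\ne0 .
\]
Hence, near $x_0$, the set $\Sigma$ is a smooth hypersurface that meets each fibre in a hypersurface, and $\ker W$ is a line transverse to $\Sigma$. On $\Sigma$ we have $WN=\Delta F=0$, so $N$ lies in this line. There are now two cases.

Suppose that $N$ vanishes on a neighbourhood of $x_0$ in $\Sigma$. Then $\Delta(q,\cdot)$ divides $N(q,\cdot)$ for all $q$ near $q_0$. The second paragraph of Step~1 shows that $L$ is tame over a neighbourhood of $q_0$, and (A) holds there.

Otherwise there are points $y\in\Sigma$, arbitrarily near $x_0$, with $N(y)\ne0$. These are impasse points in the sense of \cite{STZ,SZ}, and the usual argument applies. The smooth vector field $Z=\Delta\,v^i\partial/\partial q^i+N^i\partial_i$ has $\chi\equiv Z\Delta\ne0$ at $y$. Since $\chi$ is odd in $v$, we may assume $\chi(y)<0$ after reversing the velocity if necessary. The integral curves of $Z$ cross $\Sigma$ transversally and fill a neighbourhood of $y$. Off $\Sigma$ they are solutions of (\ref{eom}), with time given by $dt=\Delta\,d\Delta/\chi$. So every solution starting near $y$ and off $\Sigma$ reaches $\Sigma$ at a finite later time $t_*$, with $t_*-t$ of order $\Delta^2$. Thus $|A|=|N|/|\Delta|$ is of order $(t_*-t)^{-1/2}$.

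Such a solution cannot be continued past $t_*$ with $q$ and $p$ of class $C^1$. Since $\Delta^2$ decreases off $\Sigma$ near $y$, a continuation would have to stay on $\Sigma$. The map $(q,v)\mapsto(q,p)$ restricted to $\Sigma$ is an immersion, so $v$ would be $C^1$. Then $W\dot v=F$ would give $N=\Delta\dot v=0$, which is false near $y$. We have proved the following.

\begin{theorem}
Let $(q_0,v_0)$ be a generic minimum of $H$ with $v_0\neq0$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] Over a neighbourhood of $q_0$, $L$ is tame and satisfies (A), so Theorem~1 describes it.
\item[(b)] Every neighbourhood of the pair $(q_0,\pm v_0)$ contains a nonempty open set of initial data whose solutions end in that neighbourhood at a finite time $t_*$. Their acceleration diverges like $(t_*-t)^{-1/2}$, and they have no continuation with continuous velocity.
\end{itemize}
\end{theorem}

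If $L$ is real analytic, so are $G$ and $U$, and identity (ii) extends from any nonempty open set to all of $Q$. The absence of breakdown near one such pair of ground states then implies tameness everywhere.

\section{Model analysis}

We now apply these results to the models of \cite{SW,ZYX} and to their generalizations.

\subsection{The $fgh$ model with $n$ degrees of freedom}

On a Riemannian manifold consider
\begin{equation}
L=\tfrac14|v|^4+\tfrac12g_{ij}(q)v^iv^j+h(q). \label{fgh}
\end{equation}
By rotational symmetry, the metric (\ref{GU}) is a constant multiple of the given one. We use the given metric to move indices. Here $\tau(S)=|v|^2\tr S+2S(v,v)$, so the tensor of Step~4 is determined by $g=2a+(\tr a)\mathbf 1$, that is,
\[
a=\frac12\Big(g-\frac{\tr g}{n+2}\,\mathbf 1\Big).
\]
The first subtraction in Step~5 uses $C_{ijkl}=\frac14(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, in an orthonormal frame, and removes both $H_4$ and $H_2$. Hence, \emph{for negative definite $g$, the model (\ref{fgh}) is tame if and only if $a$ solves (\ref{sin}) and}
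\begin{equation}
h=\text{const}-\tfrac14\big[(\tr a)^2+2\tr a^2\big]. \label{h}
\end{equation}
These conditions are sufficient for $g$ of any signature. Dropping the constant, we get
\begin{equation}
H=\tfrac14\big[(\tr M)^2+2\tr M^2\big],\qquad W=2M+(\tr M)\mathbf 1. \label{HM}
\end{equation}

For $n=1$, equation (\ref{sin}) merely defines $\xi$, and (\ref{h}) reads $h=\text{const}-g^2/12$. In our normalization this is the tuned $fgh$ model of \cite{SW,ZYX}, with the squared Hamiltonian of \cite{ZXY}. Constant $g$ gives the $\dot\phi^4$ model. For $n\ge2$, equation (\ref{sin}) is overdetermined, so tuning $h$ is no longer enough.

For two degrees of freedom we can allow any positive quartic term and dispense with (B). \emph{If $n=m=2$ and $L_2$ is negative definite, then $L$ is tame if and only if, locally, it has the form (\ref{nf}) or is a sum of two tuned one dimensional models.}

Only necessity when (B) fails remains to be shown. In that case $S^{ij}\partial_i\partial_jT=0$ at a given point for some symmetric $S\ne0$. If $S$ were definite, $T$ would be harmonic in suitable linear coordinates. If $S$ had rank one, $T$ would vanish on a line. Both contradict $T>0$. So $S$ is indefinite, and in a suitable basis $\partial_1\partial_2T=0$ and
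\[
T=\tfrac1{12}\big[(v^1)^4+(v^2)^4\big].
\]
This form has a finite symmetry group. Hence $\nabla$ is flat, and $T$ keeps this form in local affine coordinates.

Write $L_2=\frac12g(v,v)$. By (\ref{top}), $g_{12}$ is constant, $g_{kk}$ depends only on $q^k$, and $\xi^k=\frac12g_{kk}'$. The lowest part of (\ref{key}) is $\nabla_kH_0=g_{kj}\xi^j$, with integrability condition
\[
g_{12}\,(\nabla_1\xi^1-\nabla_2\xi^2)=0 .
\]
If $g_{12}=0$, then $H=\frac14\sum_k[(v^k)^2+g_{kk}]^2+\text{const}$, a sum of two tuned models. Otherwise $\nabla_1\xi^1=\nabla_2\xi^2$, and this quantity is a constant $\nu$ because the two sides depend on different variables. Then (\ref{flat}) supplies a solution of (\ref{sin}), and Step~5 gives (\ref{nf}).

\subsection{The double sombrero model}

In Cartesian coordinates on the plane, and up to a constant, this model is
\begin{equation}
L=\tfrac14(|v|^2-\kappa)^2-V,\qquad V=\tfrac\lambda4(|q|^2-R^2)^2,\qquad R^2=\mu/\lambda, \label{ds}
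\end{equation}
with $\kappa,\lambda,\mu>0$. Both $G$ and $U$ are constant, so criterion (ii) would require $dV=0$. The model is therefore not tame over any open set.

The energy above the minimum is
\[
\epsilon=\tfrac1{12}(3|v|^2-\kappa)^2+V .
\]
In \cite{SW,ZYX} the ground state is taken to be motion around $|q|=R$ with speed $\sqrt{\kappa/3}$. This curve does not solve the equation of motion $\dot p=-\grad V$: the momentum $p=-\frac{2\kappa}{3}v$ rotates, while the force vanishes. Both $N$ and $\Delta$ vanish on the curve, so the vanishing of the numerators noted in \cite{ZYX} is not sufficient.

In fact, \emph{for all sufficiently small $\epsilon\ge0$, a solution with energy $\epsilon$ can exist only on a time interval of length}
\begin{equation}
\ell\le12\,\kappa^{-1/2}(\epsilon/\lambda)^{1/4}. \label{life}
\end{equation}
To see this, put $w=q\cdot p$, where $p=(|v|^2-\kappa)v$. Then
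\[
\dot w=|v|^2(|v|^2-\kappa)-\lambda|q|^2(|q|^2-R^2)=-\tfrac29\kappa^2+O(\sqrt\epsilon),
\qquad \frac{d|q|^2}{dt}=\frac{-2w}{\kappa-|v|^2}.
\]
For small $\epsilon$ we have $\dot w\le-\kappa^2/9$ and $0<\kappa-|v|^2\le\kappa$. Suppose the solution exists for $|t|<\ell/2$. By time reversal we may assume $w(0)\le0$. Then $d|q|^2/dt\ge2\kappa t/9$ for $t\ge0$, so $|q|^2$ grows by at least $\kappa\ell^2/36$ as $t$ runs from $0$ to $\ell/2$. But $V\le\epsilon$ confines $|q|^2$ to an interval of length $4\sqrt{\epsilon/\lambda}$. This gives (\ref{life}). In particular, no solution has minimal energy.

Theorem~1 tells us how to repair the model. Consider rotation invariant analytic Lagrangians (\ref{fgh}) on the Euclidean plane with $g(0)=-\kappa\mathbf 1$. Since $g<0$ near the origin, tameness forces (\ref{flat}) and (\ref{h}) there, and hence everywhere. Rotation invariance leaves only $a=\nu\,q\otimes q-\frac\kappa4\mathbf 1$. Up to an additive constant, the tame models of this kind are therefore exactly
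\begin{equation}
L=\tfrac14(|v|^2-\kappa)^2+\tfrac{\kappa\nu}{2}|q|^2-\tfrac{3\nu^2}{4}|q|^4
+\tfrac\nu2\big[|q|^2|v|^2+2(q\cdot v)^2\big]. \label{new}
\end{equation}
For $\nu=\omega^2>0$ this is the double sombrero with $\mu=\kappa\omega^2$ and $\lambda=3\omega^4$, supplemented by two couplings. Its flow is $\ddot q=-\omega^2q$, which is smooth and complete. The appendix checks this directly.

By (\ref{HM}), the ground states are the solutions of $M=0$, that is, of $v\otimes v+\omega^2q\otimes q=\frac\kappa4\mathbf 1$. They form exactly two orbits,
\[
q^1+iq^2=\frac{\sqrt\kappa}{2\omega}\,e^{\pm i\omega(t-t_0)} .
\]

\medskip\noindent{\it Remarks:}

1. One may also take $a=\omega^2(q\otimes q-E)$ in (\ref{HM}), with $E$ a constant positive definite matrix. The ground states then run around the ellipse $q\cdot E^{-1}q=1$.

2. It is stated in \cite{ZYX} that time reversal is always broken together with time translation. This is true for tame models with $L_2$ negative definite. An orbit equal to its own reverse must pass through $v=0$, which is then not a minimum of $H$. Without the sign condition the statement fails. For $E=\mathrm{diag}(1,0)$ the only ground state orbit is $q=(\cos\omega(t-t_0),0)$, which is its own reverse. The one dimensional version of this example is the shifted oscillator of \cite{ZXY}.

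\subsection{A model on the sphere}

In (\ref{new}) the tensor $g$ is negative definite only near the origin. Our last model has $g<0$ everywhere and a compact configuration space.

Let $Q$ be the unit sphere in $\mathbb R^3$, and let $B=\mathrm{diag}(b_1,b_2,b_3)$ with $0<b_1<b_2\le b_3$. Take $a$ to be the restriction of $-B$ to the tangent planes. A vector $X$ that is parallel transported with velocity $v$ obeys $\dot X=-(v\cdot X)q$, so
\[
(\nabla_va)(X,X)=2(v\cdot X)B(q,X).
\]
This is (\ref{sin}) with $\xi=\frac12\grad B(q,q)$. The Hamiltonian (\ref{HM}) therefore generates the Neumann system, whose flow is smooth and complete. The matrix $M$ is an isospectral matrix of the type used for this system by Moser \cite{Mo}.

To find the ground states, choose an orthonormal tangent frame $e,e'$ with $e\perp v$. Put $x=M(e,e)$, $y=M(e',e')$ and $z=M(e,e')$. Since $x=-B(e,e)\le-b_1$,
\[
4H=3\Big(y+\frac x3\Big)^2+\frac83x^2+4z^2\ge\frac83b_1^2 .
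\]
Equality requires $e=(\pm1,0,0)$, which already gives $z=0$, together with $y=b_1/3$. The minima are thus given by
\[
q^1=v^1=0,\qquad |v|^2=b_2+b_3+\tfrac13b_1-B(q,q)>0 .
\]
They form exactly two periodic orbits, running in opposite senses around a great circle. The speed varies along the circle when $b_2\ne b_3$.

\section{Discussions}

A single valued Hamiltonian can be written down for every Lagrangian (\ref{L}), but it generates a smooth flow only in special cases. With one degree of freedom, a quartic model needs only a tuned potential. With several, and under (A) and (B), the kinetic terms must themselves contain a solution of (\ref{sin}). The conservation laws of a Benenti system then follow from the requirement that accelerations stay locally bounded.

Neither condition in Theorem~1 can simply be omitted. For (A), take $n=1$, a nonconstant function $c(q)>0$, and
\[
H=\tfrac16(v^2-1)^3+\tfrac14(1+c)(v^2-1)^2 .
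\]
Then $W=(v^2-1)(v^2+c)$ and $A=-c'(v^2-1)/[4(v^2+c)]$, which is smooth but not of the form (\ref{A}). For (B), a sum of two tuned one dimensional models with constant quartic coefficients and nonlinear forces is tame, but violates (\ref{flat}). When (B) fails, criterion (ii) remains valid. We have solved it in that situation only for $n=m=2$.

Two further limits should be noted. On $\Sigma$ the Euler--Lagrange equations may have solutions besides those of the extended flow. For example, every curve of constant speed $\sqrt\kappa$ solves (\ref{ds}) with $V=0$. The extended flow is the one selected by continuity in the initial data. Also, we have not addressed quantization, for which see \cite{HTZ,SW2,Na}. Since (\ref{HM}) is a function of the conserved spectrum of $M$, the tame models may be a convenient place to study it with several degrees of freedom.

\section*{Appendix}

Here we verify the statements made about conditions (A) and (B), and check the model (\ref{new}).

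\medskip\noindent{\it (A) holds for quartic $L$ with $L_2=\frac12g(v,v)$ negative definite.}
Fix $q$, and let $u$ lie in the open cone where the Hessian $T''(u)$ is positive definite. The polynomial $\Delta(tu)=\det(g+t^2T''(u))$ has degree $2n$ in $t$. Simultaneous diagonalization shows that all its roots are real and nonzero. Let $d$ be an irreducible factor of $\Delta$. The degrees of the factors add up to $2n$, so $d(tu)$ has full degree in $t$, and hence has a nonzero real root. The real zero set of $d$ thus projects onto a set of directions with nonempty interior, so it has dimension $n-1$.

\medskip\noindent{\it (A) holds at $q$ if $\Delta(q,\cdot)$ is irreducible and $H(q,u)<H(q,0)$ for some $u$.}
Since $\frac{d}{dt}H(tu)=t\,W_{ij}(tu)u^iu^j$, the matrix $W$ has a negative eigenvalue on some open set. It is positive definite on another. The zero set of $\Delta$ therefore separates $\mathbb R^n$, and so has dimension $n-1$.

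\medskip\noindent{\it Irreducibility is generic for $n\ge2$.}
Among polynomials of a given degree, irreducibility over $\mathbb C$ is a Zariski open condition. It is thus enough to give one example for each $n$ and $m$. Put $r=2m-2$. Choose $L$ so that $W$ is tridiagonal, with diagonal entries $(v^k)^r+c_k$ and neighbouring entries $1$. Its leading minors satisfy
\[
\Delta_k=\big((v^k)^r+c_k\big)\Delta_{k-1}-\Delta_{k-2},\qquad \Delta_0=1,\quad\Delta_{-1}=0,
\]
so consecutive minors are coprime. Pick a real point at which $\Delta_{n-1}\ne0$ and the nonconstant function $\Delta_{n-2}/\Delta_{n-1}$ has nonzero differential. Let $c_n$ be the value of this function there. Then $P=c_n\Delta_{n-1}-\Delta_{n-2}$ vanishes at that point with nonzero differential. It therefore has a simple irreducible factor, and it is coprime to $\Delta_{n-1}$. By Eisenstein's criterion, $\Delta_n=\Delta_{n-1}(v^n)^r+P$ is irreducible.

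\medskip\noindent{\it (B) holds for $T=|v|^{2m}$, and generically.}
We have
\[
S^{ij}\partial_i\partial_j|v|^{2m}=2m|v|^{2m-4}\big[|v|^2\tr S+(2m-2)S(v,v)\big].
\]
If this vanishes, then $(\tr S)\mathbf 1+(2m-2)S=0$. Taking the trace gives $\tr S=0$, and so $S=0$. Linear independence is a Zariski open condition on $T$, so it holds generically.

\medskip\noindent{\it Direct check of (\ref{new}).}
The momentum and the force are
\begin{align*}
p&=(|v|^2+\nu|q|^2-\kappa)v+2\nu(q\cdot v)q,\\
\partial L/\partial q&=\nu(|v|^2+\kappa-3\nu|q|^2)q+2\nu(q\cdot v)v .
\end{align*}
If $\dot v=-\nu q$, then $|v|^2+\nu|q|^2$ is constant, and
\[
\dot p=-\nu(|v|^2+\nu|q|^2-\kappa)q+2\nu(|v|^2-\nu|q|^2)q+2\nu(q\cdot v)v=\partial L/\partial q .
\]

\begin{thebibliography}{99}

\bibitem{SW} A.~Shapere and F.~Wilczek, ``Classical time crystals,'' Phys. Rev. Lett. {\bf 109} (2012) 160402, arXiv:1202.2537.

\bibitem{HTZ} M.~Henneaux, C.~Teitelboim and J.~Zanelli, ``Quantum mechanics for multivalued Hamiltonians,'' Phys. Rev. A {\bf 36} (1987) 4417.

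\bibitem{ZYX} L.~Zhao, P.~Yu and W.~Xu, ``Hamiltonian description of singular Lagrangian systems with spontaneously broken time translation symmetry,'' arXiv:1206.2983.

\bibitem{ZXY} L.~Zhao, W.~Xu and P.~Yu, ``Landau meets Newton: time translation symmetry breaking in classical mechanics,'' arXiv:1208.5974.

\bibitem{PV} F.~Pugliese and A.~Vinogradov, ``Jumping oscillator,'' arXiv:math/9902115.

\bibitem{STZ} J.~Saavedra, R.~Troncoso and J.~Zanelli, ``Degenerate dynamical systems,'' J. Math. Phys. {\bf 42} (2001) 4383, arXiv:hep-th/0011231.

\bibitem{FPZ} A.~L.~Ferreira Junior, N.~Pinto-Neto and J.~Zanelli, ``Dynamical dimensional reduction in multi-valued Hamiltonians,'' arXiv:2203.07099.

\bibitem{SW2} A.~D.~Shapere and F.~Wilczek, ``Regularizations of time crystal dynamics,'' arXiv:1708.03348.

\bibitem{TH} S.~Theodorakis and A.~Hadjizorzi, ``Piecewise parabolic kinetic energies and classical time crystals,'' arXiv:2609.39201.

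\bibitem{CM} R.~Cardona and E.~Miranda, ``Integrable systems on singular symplectic manifolds: from local to global,'' arXiv:2007.10314.

\bibitem{ADN} A.~Alekseev, J.~Dai and A.~J.~Niemi, ``Provenance of classical Hamiltonian time crystals,'' arXiv:2002.07023.

\bibitem{Sin} N.~S.~Sinyukov, {\it Geodesic Mappings of Riemannian Spaces}, Nauka, Moscow, 1979.

\bibitem{CST} M.~Crampin, W.~Sarlet and G.~Thompson, ``Bi-differential calculi, bi-Hamiltonian systems and conformal Killing tensors,'' J. Phys. A {\bf 33} (2000) 8755.

\bibitem{BKM} A.~V.~Bolsinov, A.~Yu.~Konyaev and V.~S.~Matveev, ``Research problems on relations between Nijenhuis geometry and integrable systems,'' arXiv:2410.04276.

\bibitem{TN} A.~Tayebi and B.~Najafi, ``On $m$-th root Finsler metrics,'' J. Geom. Phys. {\bf 61} (2011) 1479.

\bibitem{Sz} Z.~I.~Szab\'o, ``Positive definite Berwald spaces,'' Tensor (N.S.) {\bf 35} (1981) 25.

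\bibitem{MT} V.~S.~Matveev and M.~Troyanov, ``The Binet--Legendre metric in Finsler geometry,'' Geom. Topol. {\bf 16} (2012) 2135.

\bibitem{HH} S.~Hojman and H.~Harleston, ``Equivalent Lagrangians: multidimensional case,'' J. Math. Phys. {\bf 22} (1981) 1414.

\bibitem{SZ} J.~Sotomayor and M.~Zhitomirskii, ``Impasse singularities of differential systems of the form $A(x)\dot x=F(x)$,'' J. Differential Equations {\bf 169} (2001) 567.

\bibitem{Mo} J.~Moser, ``Geometry of quadrics and spectral theory,'' in {\it The Chern Symposium 1979}, Springer, 1980.

\bibitem{Na} P.~Nandi, ``Can spontaneous time-translation symmetry breaking be quantized without explicit branches?,'' arXiv:2610.32030.

\end{thebibliography}

\end{document}
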